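\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\inn}[1]{\left\langle #1\right\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal lattice point exponents on nilpotent groups]{Optimal exponents in the lattice point counting problem on Heisenberg and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best possible error exponent for lattice points in Cygan--Kor\'anyi balls in the Heisenberg group ${\sf H}_d$ in two situations. For every $d$ and almost every centre the error is $O(R^{d+1+\epsilon})$, essentially the square root of the volume, and at no centre is it $o(R^{d+1})$. For $d\ge3$ and Diophantine conjugates of the integer lattice, the error is $O(R^{2d-1})$ uniformly in the centre. This is the exponent conjectured by Gath for the integer lattice, and it is attained. The first result is a case of a general theorem: for suitable curved balls, the analogue of Hardy's conjecture holds at almost every centre, for every lattice in every non-abelian nilpotent Lie group.
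\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction, notation and main results}

\subsection{The counting problem in Euclidean and non-Euclidean groups}
Let $\Gamma$ be a lattice in a Lie group $G$, with Haar measure $\abs{\,\cdot\,}$ normalized so that $\Gamma$ has covolume one. Given a growing family of balls $B_R$ and a centre $g\in G$, put
$$\cN(g,R)=\#(\Gamma\cap gB_R),\qquad E(g,R)=\cN(g,R)-\abs{B_R}.$$
The basic problem is to find the best exponent in a bound $E(g,R)=O(R^\theta)$.

For Euclidean balls in $\R^n$, Kendall \cite{Ke} observed that the root mean square of $E(g,R)$ over $g$ is $O(R^{(n-1)/2})$. Hardy's conjecture asserts that for the disc centred at the origin this bound holds for all large $R$, up to a factor $R^\epsilon$. To our knowledge, such a pointwise bound is not known at any centre, in any dimension $n\ge2$. In real hyperbolic space, Chatzakos and Dimakis \cite{CD} recently proved square-root cancellation at almost every centre.

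Garg, Nevo and Taylor \cite{GNT} began the study of the problem on the Heisenberg groups ${\sf H}_d$. The central case is that of the Cygan--Kor\'anyi norm. For the integer lattice and balls centred at the identity, the following is known.
\begin{enumerate}
\item The error is $O(R^2\log R)$ for $d=1$, $O(R^4(\log R)^{2/3})$ for $d=2$, and $O(R^{2d})$ for $d\ge3$ \cite{GNT}. For $d=1$ the exponent $2$ is optimal \cite{Ga1}.
\item For $d\ge3$, Gath \cite{Ga2} proved that the error is $O(R^{2d-2/3})$ and $\Omega(R^{2d-1}(\log R)^{1/4})$, and conjectured that the optimal exponent is $2d-1$.
\item Mao and Yang \cite{MY} obtained the exponent $2d-1+\frac{241}{753}$ for $d\ge4$. They also explain why the conjecture should be as hard as the circle problem.
\end{enumerate}
Mao \cite{Ma} has extended the bounds of \cite{GNT} to groups of step two. Mean values over lattices or centres are studied in \cite{AK}, \cite{BMM} and \cite{ST}. We know of no lattice and centre for which the optimal Cygan--Kor\'anyi exponent has been found when $d\ge2$, and of no sharp result for homogeneous balls in step three or more. We obtain results of both kinds.

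\subsection{The Heisenberg groups}
We write ${\sf H}_d=\C^d\times\R$, with
$$(z,t)(z',t')=(z+z',\,t+t'+2\Im z\cdot\bar z').$$
We identify $\C^d$ with $\R^{2d}$, with real inner product $\inn{\cdot,\cdot}$. For a fixed $A>0$ the Cygan--Kor\'anyi norm is
$$N(z,t)=(\abs z^4+At^2)^{1/4},$$
and $B_R=\{N\le R\}$ has volume $\abs{B_1}R^{2d+2}$. The conjugates of the integer lattice are
$$\Gamma_a=(a,0)^{-1}\,\Z^{2d+1}\,(a,0)=\{(z,t+4\inn{z,ia}):(z,t)\in\Z^{2d+1}\},\qquad a\in\C^d.$$
We write $E_a(g,R)$ for the error term of $\Gamma_a$. Thus $E_a(0,R)$ is the error in counting the points of the orbit of $(a,0)$ under $\Z^{2d+1}$ that lie within distance $R$ of $(a,0)$.

Let $\|x\|$ denote the distance from $x$ to $\Z^{2d}$. We say that $a$ has \emph{type} $\sigma>0$ if $\|ma\|\ge c\,m^{-\sigma}$ for some $c>0$ and all integers $m\ge1$.

\subsection{Nilpotent groups and curved gauges}
Let $G$ be a connected, simply connected, non-abelian nilpotent Lie group of dimension $n$. We identify it with its Lie algebra $\g$ by the exponential map. Let $\g=\g_1\supset\g_2\supset\dots\supset\g_{s+1}=0$ be the lower central series, and choose complements $\g_j=V_j\oplus\g_{j+1}$. Put
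$$n_j=\dim V_j,\qquad Q=\sum_j jn_j,$$
and let the dilation $\phi_R$ act on $V_j$ as multiplication by $R^j$. The rescaled product
$$x*_\eta y=\phi_\eta(\phi_{1/\eta}x\cdot\phi_{1/\eta}y)$$
is polynomial in $(x,y,\eta)$, and $*_0$ is the law of the associated graded group. On a Carnot group with its given stratification, such as ${\sf H}_d$, all these laws coincide.

A \emph{gauge} is a function $N$, smooth and positive away from $0$, with $N(\phi_Rx)=RN(x)$. Its balls $B_R=\{N\le R\}$ have volume $\abs{B_1}R^Q$. Define
$$\cG(y)=d_x\big|_{x=0}\,N(x*_0y)\in\g^*.$$
We call $N$ \emph{curved} if the Gauss map $\cG/\abs{\cG}$ is an immersion on $S=\{N=1\}$. This is the condition of non-vanishing rotational curvature \cite[Ch.~XI]{St}. In an abelian group it would say that $S$ has non-vanishing Gaussian curvature.

Let $\Gamma$ be a lattice in $G$. Since $\Gamma\cap\g_j$ is a lattice in the subgroup $\g_j$ \cite[Ch.~II]{Ra}, its projection $L_j$ to $V_j$ is a Euclidean lattice. We identify $V_1^*$ with the annihilator of $\g_2$, let $L^*\subset V_1^*$ be the dual of $L_1$, and put
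$$H(\xi)=\max_{y\in B_1}\xi(y),\qquad \xi\in V_1^*.$$
We call $\nu$ \emph{admissible} if $H$ takes $O(K^\nu)$ distinct values on $\{k\in L^*:\abs k\le K\}$. The value $\nu=n_1$ is always admissible. The value $\nu=2$ is admissible if $B_1$ projects to an ellipsoid in $V_1$ that is rational with respect to $L_1$.

\medskip
\noindent{\bf Notation.} We put $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\int f(x)e(-\xi(x))\,dx$. We use $f\lesssim h$ for $f=O(h)$, $f\sim h$ for two-sided bounds, and $f=\Omega(h)$ for the negation of $f=o(h)$. In statements about almost every $g$, the constants may depend on $g$.

\subsection{The main results}

\begin{thm}\label{thm:H}
The error term for Cygan--Kor\'anyi balls in ${\sf H}_d$ satisfies the following.
\begin{enumerate}
\item Let $d\ge1$, and let $a$ be arbitrary (for instance $a=0$). For almost every $g$ and every $\epsilon>0$,
$$E_a(g,R)=O(R^{d+1+\epsilon}).$$
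For every $g$ we have $E_a(g,R)=\Omega(R^{d+1})$.
\item If $d\ge3$ and $a$ has type $\sigma<2$, then
$$E_a(0,R)=O(R^{2d-1})\quad\text{and}\quad E_a(0,R)=\Omega(R^{2d-1}).$$
\item If $d\ge3$ and $a$ has type $\sigma<1/2$, then
$$\sup_{g\in{\sf H}_d}\abs{E_a(g,R)}=O(R^{2d-1}).$$
\end{enumerate}
\end{thm}

By Roth's theorem, (2) applies as soon as one real coordinate of $a$ is an algebraic irrational. Part (3) applies to almost every $a$, and to $a=(2^{1/4},2^{1/2},2^{3/4},0,\dots,0)$, which has type $1/3$. For these lattices the optimal exponent is therefore $2d-1$ at the worst centre and $d+1$ at a typical one. Some condition on $a$ is needed in (2) and (3), since Gath's $\Omega$-result shows that the upper bound fails for $a=0$. We do not prove his conjecture for $a=0$.

\begin{thm}\label{thm:G}
Let $\Gamma$ be a lattice in a non-abelian nilpotent group $G$ as above, let $N$ be a curved gauge, and let $\nu$ be admissible. Put
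$$\theta=Q-\frac{n+1}2 .$$
The following hold for almost every $g\in G$.
\begin{enumerate}
\item $E(g,R)=\Omega(R^\theta)$.
\item If $\nu\le n+1-n_1$, then $E(g,R)=O(R^{\theta+\epsilon})$ for every $\epsilon>0$.
\item If $\nu<n+1-n_1$ and $n-n_1\ge2$, then
$$E(g,R)=R^\theta\big(F_g(R)+o(1)\big),$$
where $F_g$ is a non-zero, uniformly almost periodic function.
\end{enumerate}
\end{thm}

For $Q=n$ the number $\theta$ would be Kendall's exponent, so (2) is the analogue of Hardy's conjecture. Its hypothesis holds in two large classes.
\begin{itemize}
\item It holds for every lattice and every curved gauge when $2n_1\le n+1$. This covers all non-abelian free nilpotent groups and groups of upper triangular unipotent matrices.
\item It holds in every group when $B_1$ projects to a rational ellipsoid, because $n+1-n_1\ge2$. Every lattice has a curved gauge of this kind (Proposition \ref{prop:curved}), and on a Carnot group this gauge defines a left-invariant distance.
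\end{itemize}

\subsubsection{On the method of proof}
In \S\S2--3 we split the error at frequency $R^{1-\epsilon}$ in the radius. The high frequencies are bounded, for all radii in a dyadic range at once, by a mean square estimate over the centre. This follows the $L^2$ theory of spherical maximal functions \cite[Ch.~XI]{St}; such maximal estimates were applied to hyperbolic counting in \cite{CD}. On a nilpotent group they do not suffice for the low frequencies. We show that these come only from the torus $V_1/L_1$, where many characters oscillate in $R$ at the same rate. Grouping them gives exactly the saving required. The sums that arise for the sphere are those studied in \cite{Mk}.

In \S4 we expand the Cygan--Kor\'anyi count in theta functions. The Farey arc estimates are of the kind used by Nov\'ak \cite{No} for weighted lattice points in ellipsoids. The new point is that the group law forces the resonant frequencies to lie locally on a line, whatever the centre. The theorems are assembled in \S5, and \S6 compares them with the Euclidean problem.

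\section{Harmonic analysis of curved balls}

\subsection{Properties of curved gauges}
The first part of the next proposition is known (see \cite{Sr}); we include the short computation.

\begin{prop}\label{prop:curved}
\begin{enumerate}
\item The Cygan--Kor\'anyi norm is curved.
\item Fix an inner product on $\g$ for which the $V_j$ are orthogonal and $L_1$ has an orthonormal basis. For small $\rho>0$, the gauge with unit ball $\{\abs y\le\rho\}$ is curved, and $\nu=2$ is admissible.
\end{enumerate}
\end{prop}

On a Carnot group, the gauge in (2) satisfies the triangle inequality for small $\rho$, by a theorem of Hebisch and Sikora \cite{HS}.

\begin{proof}
(1) Put $u=\abs z^2$. On $S$ we have
$$\cG(z,t)=\big((u+iAt)z,\ At/2\big).$$
Suppose that the derivative of $\cG$ along a tangent vector $(\dot z,\dot t)$ equals $c\,\cG$. The last component gives $\dot t=ct$, and tangency then gives $u\dot u=-cAt^2$. The first component has squared length $u(u^2+A^2t^2)$. Differentiating this, we get $\dot u(3u^2+A^2t^2)=2cu^3$. Hence
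$$c\,\big(2u^4+At^2(3u^2+A^2t^2)\big)=0,$$
so $c=0$. Then $\dot t=\dot u=0$ and $(u+iAt)\dot z=0$, so the tangent vector vanishes.

(2) Let $M_y$ be the differential at $0$ of $x\mapsto x*_0y$. At the point $\rho\omega$, $\abs\omega=1$, the covector $\cG$ is a positive multiple of $M_{\rho\omega}^{\sf T}\omega$. As $\rho\to0$, this map of $\omega$ tends to the identity in $C^1$. Finally, $H(k)=\rho\abs k$ and $\abs k^2\in\Z$ for $k\in L^*$.
\end{proof}

From now on $N$ is curved.

\begin{lem}\label{lem:gauss}
\begin{enumerate}
\item The map $y\mapsto(\cG(y),N(y))$ is an injective immersion on $\g\setminus\{0\}$.
\item Each non-zero $\xi\in V_1^*$ is an outer Euclidean normal to $S$ at exactly one point. The Gaussian curvature of $S$ does not vanish there.
\end{enumerate}
\end{lem}

\begin{proof}
Each dilation orbit meets $S$ once and transversally, so $S$ is a sphere of dimension $n-1\ge2$. The Gauss map is a covering of a simply connected sphere, and hence a diffeomorphism. Part (1) now follows from $\cG(\phi_ry)=r\,\cG(y)\circ\phi_{1/r}$.

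We have $\cG(y)=dN(y)\circ M_y$, where $M_y$ is invertible and $\xi\circ M_y=\xi$ for all $y$. So $dN(y)$ is a positive multiple of $\xi$ exactly when $\cG(y)$ is, and this happens at one point of $S$. At that point, the derivative along a tangent vector $v\ne0$ is
$$D_v\cG=(D_v\,dN)\circ M_y,$$
because $\xi\circ M_y$ is constant in $y$. As $D_v\cG\notin\R\xi$, we get $D_v\,dN\notin\R\xi$. This says that the curvature is non-zero.
\end{proof}

\subsection{Decay of the Fourier transform in horizontal directions}
By Lemma \ref{lem:gauss}, the only critical points of $\xi\in V_1^*\setminus\{0\}$ on $S$ are its maximum and its minimum, and both are non-degenerate. The divergence theorem and stationary phase \cite[Ch.~VIII]{St} therefore give, as $\abs\xi\to\infty$ in $V_1^*$,
\begin{equation}\label{eq:FT}
\widehat{\chi_{B_1}}(\xi)=\sum_{j=0}^{n-1}\Big(b_j(\xi)e(-H(\xi))+\overline{b_j(-\xi)}\,e(H(-\xi))\Big)+O\big(\abs\xi^{-\frac{n+1}2-n}\big).
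\end{equation}
Here $b_j$ is continuous and homogeneous of degree $-\frac{n+1}2-j$, and $b_0$ has no zeros.

\subsection{A mean square estimate}
Two elements of $\Gamma$ with the same components in $V_1,\dots,V_{j-1}$ differ by an element of $\Gamma\cap\g_j$. Hence $\Gamma$ has a triangular structure:
\begin{equation}\label{eq:tri}
\Gamma=\{v_1+\dots+v_s:\ v_j\in L_j+u_j(v_1,\dots,v_{j-1})\}
\end{equation}
for suitable shifts $u_j\in V_j$, with $u_1=0$. We give each $V_j$ the Lebesgue measure for which $L_j$ has covolume one. The product is then the normalized Haar measure.

Fix a real $\varphi\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,3]$. For large $T$ put
$$S_T(g,\lambda)=\sum_{\gamma\in\Gamma}\varphi\Big(\frac{N(g^{-1}\gamma)}T\Big)\,e\Big(\frac{\lambda N(g^{-1}\gamma)}T\Big),\qquad
P(\lambda)=\prod_{j}\big(T^{-j}+\lambda^{-1}\big)^{n_j/2}.$$

\begin{lem}\label{lem:sieve}
For all $\lambda>0$,
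$$\int_1^2\int_{\Gamma\backslash G}\abs{S_T(g,\lambda\tau)}^2\,dg\,d\tau\lesssim T^{2Q}P(\lambda)^2 .$$
\end{lem}

\begin{proof}
By \eqref{eq:tri}, a cube of side $1/\lambda$ contains
\begin{equation}\label{eq:cube}
\lesssim\prod_j(1+T^j/\lambda)^{n_j}=T^QP(\lambda)^2
\end{equation}
points of $Y=\phi_{1/T}\Gamma$. In particular $\abs{S_T}\lesssim T^Q$, so we may assume $\lambda\ge1$.

Let $U$ be a small fixed ball about $0$, and $\mathcal F$ a bounded fundamental domain for $\Gamma$. For large $T$, every translate $\gamma\mathcal F$ that meets $\phi_T(\frac12U)$ lies in $\phi_TU$. Hence $\phi_TU$ contains $\gtrsim T^Q$ such translates. So we may replace $\int_{\Gamma\backslash G}dg$ by $\int_Udx$, with $g=\phi_Tx$. For $\gamma=\phi_Ty$ we have
$$N(g^{-1}\gamma)/T=\Phi(x,y):=N\big((-x)*_{1/T}y\big).$$
For $x\in2U$, only points $y$ of $\mathcal K=\{\frac15\le N\le5\}$ contribute.

On a neighbourhood of $\mathcal K$, the map $y\mapsto(\nabla_x\Phi,\Phi)$ is $C^1$-close to $(-\cG,N)$. The latter is bi-Lipschitz on $\mathcal K$ by Lemma \ref{lem:gauss}. So if $U$ is small and $T$ is large, then for $y,y'\in\mathcal K$ the function
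$$(x,\tau)\mapsto\tau\big(\Phi(x,y)-\Phi(x,y')\big),\qquad x\in2U,\quad \tau\in[\tfrac12,3],$$
has gradient $\gtrsim\abs{y-y'}$. Each of its derivatives is $O(\abs{y-y'})$. Insert a smooth majorant in $(x,\tau)$, expand the square and integrate by parts. The integral is then
$$\lesssim\sum_{y,y'\in Y\cap\mathcal K}(1+\lambda\abs{y-y'})^{-n-1}\lesssim T^Q\cdot T^QP(\lambda)^2$$
by \eqref{eq:cube}.
\end{proof}

\section{Counting lattice points in curved balls}
Fix real functions $\beta,\psi\in C_c^\infty(-1,1)$ of integral one, with $\beta\ge0$ and $\int u^j\psi(u)\,du=0$ for $1\le j\le Q$. Put $\beta_\delta(u)=\delta^{-1}\beta(u/\delta)$, and define $\psi_\Delta$ likewise. Convolutions in this section are taken in the variable $R$. Convolution with $\psi_\Delta$ fixes the polynomial $\abs{B_R}$.

As $E$ is $\Gamma$-invariant in $g$, we take $g\in\mathcal F$. We write $w$ for the component of $g$ in $V_1$, and fix a small $\epsilon>0$.

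\subsection{Poisson summation and the low frequencies}
For $\mu\in H(L^*\setminus\{0\})$ put
$$c_j(\mu,w)=\sum_{k\in L^*,\ H(k)=\mu}b_j(k)\,e(-k(w)).$$

\begin{prop}\label{prop:low}
For $T^{-1+\epsilon}\le\Delta\le1$ and $T/2\le R\le3T$,
$$E*\psi_\Delta(g,R)=2\Re\sum_{j=0}^{n-1}R^{\theta-j}\sum_\mu c_j(\mu,w)I_j(\mu)\,e(-\mu R)+O(T^{\theta-1}),$$
where
$$I_j(\mu)=\int\psi(u)(1-\Delta u/R)^{\theta-j}e(\mu\Delta u)\,du\lesssim_M(1+\Delta\mu)^{-M}\qquad(M>0).$$
\end{prop}

\begin{proof}
We have $\cN*\psi_\Delta(g,R)=\sum_{\gamma}\chi(g^{-1}\gamma)$, where $\chi=\int\psi(u)\chi_{B_{R-\Delta u}}\,du$ is smooth. The function $y\mapsto\chi(g^{-1}\phi_Ty)$ is supported in a fixed compact set, and its derivatives of order $M$ are $O((T/\Delta)^M)$. So for $j\ge2$, the derivatives of order $M$ of $y\mapsto\chi(g^{-1}y)$ along $V_j$ are
$$\lesssim(T^{1-j}/\Delta)^M\le T^{-\epsilon M}.$$
Write the sum over $\Gamma$ as an iterated sum using \eqref{eq:tri}. By Poisson summation, we may replace the sums over $v_s,v_{s-1},\dots,v_2$ in turn by integrals, with total error $O(1)$.

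Left translation by $g^{-1}$ maps $v_1+\g_2$ onto $v_1-w+\g_2$ and preserves Lebesgue measure. Poisson summation over $L_1$ now gives
$$\cN*\psi_\Delta(g,R)=\sum_{k\in L^*}e(-k(w))\int\psi(u)(R-\Delta u)^Q\,\widehat{\chi_{B_1}}\big((R-\Delta u)k\big)\,du+O(1).$$
The term $k=0$ equals $\abs{B_R}$. Insert \eqref{eq:FT} in the other terms. Its remainder is absolutely summable and contributes $O(T^{\theta-n})$. The two halves of the main term give complex conjugate sums under $k\mapsto-k$. Since $\theta\ge2$, the formula follows. The bound for $I_j$ comes from integration by parts.
\end{proof}

The torus $V_1/L_1$ carries Haar probability measure, and $H(k)\sim\abs k$. The Cauchy--Schwarz inequality in $\mu$ and Parseval's identity give
\begin{equation}\label{eq:group}
\int_{V_1/L_1}\sum_{K\le\mu<2K}\abs{c_j(\mu,w)}\,dw\lesssim K^{\nu/2}\Big(\sum_{\abs k\sim K}\abs{b_j(k)}^2\Big)^{1/2}\lesssim K^{(\nu+n_1-n-1)/2}.
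\end{equation}

\subsection{Estimates for the high frequencies}
Take $\Delta=T^{-1+\epsilon}$ and $\delta=T^{-Q}$, and put
$$\mathcal M_T(g)=\sup_{T-1\le R\le2T+1}\abs{(E-E*\psi_\Delta)*\beta_\delta(g,R)}.$$

\begin{prop}\label{prop:high}
We have
$$\int_{\Gamma\backslash G}\mathcal M_T(g)\,dg\lesssim T^{\theta-\frac12(n-n_1-1)+n\epsilon}.$$
\end{prop}

\begin{proof}
The volume terms cancel. So the expression inside the supremum is $\sum_\gamma f(R-N(g^{-1}\gamma))$, where
$$f=\chi_{[0,\infty)}*(\beta_\delta-\psi_\Delta*\beta_\delta),\qquad
\widehat f(\tau)=\frac{\widehat\beta(\delta\tau)\,(1-\widehat\psi(\Delta\tau))}{2\pi i\tau}.$$
The function $f$ is supported in $[-2,2]$, so inserting the factor $\varphi(N(g^{-1}\gamma)/T)$ changes nothing. Put $\Lambda=T/\Delta=T^{2-\epsilon}$. Fourier inversion and the moment conditions on $\psi$ give
$$\mathcal M_T(g)\lesssim\int_0^\infty\frac{\min\{1,(\lambda/\Lambda)^Q\}}{1+\delta\lambda/T}\,\abs{S_T(g,\lambda)}\,\frac{d\lambda}\lambda .$$
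Integrate over $g$ and apply Lemma \ref{lem:sieve} on dyadic ranges of $\lambda$. The function $P(\lambda)$ decreases, $\lambda^{n/2}P(\lambda)$ increases, and $Q>n/2$. Hence the total is
$$\lesssim T^QP(\Lambda)\log T\lesssim T^{Q-n_1/2}\Lambda^{-(n-n_1)/2}\log T .$$
Since $Q-n+n_1/2=\theta-\frac12(n-n_1-1)$, this proves the proposition.
\end{proof}

\section{Theta function arguments on the Heisenberg groups}
In this section $d\ge3$, the lattice is $\Gamma_a$, and the centre is $g=(w,t_0)$. We use the variable $X=R^2$, write $\cN(X)$ for the count and $V(X)=\abs{B_1}X^{d+1}$ for the volume, and take convolutions in $X$. Put
$$\ell=i(4a+2w),\qquad D_X=\{(u,v)\in\R^2:u^2+Av^2\le X^2\}.$$
The group law gives
$$\cN(X)=\sum_{(z,t)\in\Z^{2d+1}}\chi_{D_X}\big(\abs{z-w}^2,\ t-t_0+\inn{z,\ell}\big).$$

Let $\eta>0$ be small and $\delta\sim R^{-1-\eta}$, and define
$$F(u,v)=e^{2\pi u/X}\int\beta(x)\,\chi_{D_{X-\delta x}}(u,v)\,dx .$$
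The curvature of the ellipse and the smoothness of $F$ give, respectively,
\begin{equation}\label{eq:F}
|\widehat F(\xi)|\lesssim X^2(1+X\abs\xi)^{-3/2},\qquad|\widehat F(\xi)|\lesssim_MX^2(\delta\abs\xi)^{-M}.
\end{equation}
By Poisson summation in $t$ and Fourier inversion in $u$,
\begin{equation}\label{eq:expand}
\cN*\beta_\delta(X)=\sum_{h\in\Z}e(-ht_0)\int_\R\widehat F(\alpha,h)\,\Theta(\alpha,h)\,d\alpha=\Sigma_0+\Sigma_1,
\end{equation}
where
$$\Theta(\alpha,h)=\sum_{z\in\Z^{2d}}e\big((\alpha+i/X)\abs{z-w}^2+h\inn{z,\ell}\big).$$
Here $\Sigma_0$ is the term $h=0$, and $\Sigma_1$ is the rest.

\subsection{The theta function on a Farey arc}
For each $\alpha$, choose by Dirichlet's theorem coprime integers $b,q$ with $1\le q\le R$ and $\abs{q\alpha-b}\le1/R$. Put
$$U=q+X\abs{q\alpha-b}\le2R.$$

\begin{lem}\label{lem:theta}
Uniformly in $w$, $\ell$ and $h$,
$$\abs{\Theta(\alpha,h)}\lesssim(X/U)^d\exp\big(-XU^{-2}\|qh\ell-2bw\|^2\big).$$
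\end{lem}

\begin{proof}
Put $\tau'=\alpha-b/q+i/X$ and $\xi=h\ell-2bw/q$. Up to a factor of modulus one,
$$\Theta(\alpha,h)=\sum_ze(b\abs z^2/q)\,e(\inn{z,\xi})\,e(\tau'\abs{z-w}^2).$$
The first factor is periodic modulo $q$. Its finite Fourier coefficients are normalized Gauss sums, of modulus at most $(2/q)^d$. Poisson summation gives
$$\abs\Theta\lesssim(q\abs{\tau'})^{-d}\sum_{k\in\Z^{2d}}\exp\Big(-\frac{\pi\abs{k-q\xi}^2}{2Xq^2\abs{\tau'}^2}\Big).$$
Now use $U/(2X)\le q\abs{\tau'}\le U/X$ and $X/U^2\ge1/4$.
\end{proof}

\subsection{The zero central frequency}

\begin{prop}\label{prop:S0}
Uniformly in $a$ and $g$, we have $\Sigma_0=V(X)+O(X^{d-1/2})$.
\end{prop}

\begin{proof}
Put $\tau=\alpha+i/X$. Since $\int_{\C^d}e(\tau\abs z^2)\,dz=(-2i\tau)^{-d}$, we have
$$\int_\R\widehat F(\alpha,0)(-2i\tau)^{-d}\,d\alpha=V*\beta_\delta(X)=V(X)+O(X^d\delta).$$
By \eqref{eq:F}, $|\widehat F(\alpha,0)|\lesssim R\abs\tau^{-3/2}$. So the range $\abs\alpha>1/R$ contributes $O(R^{d+3/2})$ to this integral. For $\abs\alpha\le1/R$, Poisson summation gives
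$$\Theta(\alpha,0)-(-2i\tau)^{-d}\lesssim\abs\tau^{-d}\exp\big(-1/(X\abs\tau^2)\big),$$
which also contributes $O(R^{d+3/2})$. These errors are acceptable, as $d+\frac32<2d-1$.

It remains to bound the part of $\Sigma_0$ with $\abs\alpha>1/R$. There $b\ne0$ and $\abs\alpha\sim\abs b/q$. For fixed $b,q$ we have $\int(X/U)^d\,d\alpha\lesssim X^{d-1}q^{-d}$. By Lemma \ref{lem:theta}, this part is
$$\lesssim X^{d-1/2}\sum_{q\ge1}\sum_{b\ne0}q^{-d}(\abs b/q)^{-3/2}\lesssim X^{d-1/2}.\qedhere$$
\end{proof}

\subsection{The non-zero central frequencies}
For the rest of this section, assume either that $a$ has type $\sigma<2$ and $w=0$, or that $a$ has type $\sigma<1/2$ and $w$ is arbitrary. For $\varrho>0$ let
$$\mathcal R(\varrho)=\{(b,m)\in\Z^2:\|m\ell-2bw\|\le\varrho\}.$$

\begin{lem}\label{lem:dioph}
There are $\vartheta\in(\frac12,1]$ and $c>0$, independent of $w$ and $\varrho$, such that the following hold with $M_0=c\varrho^{-\vartheta}$.
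\begin{enumerate}
\item The points of $\mathcal R(2\varrho)\cap[-M_0,M_0]^2$ lie on a line through the origin. In the first case above, this line is $m=0$.
\item If $M\ge\max\{1,M_0\}$, then $\#(\mathcal R(\varrho)\cap[-M,M]^2)\lesssim M^2\varrho^\vartheta$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case we may assume $\sigma\ge1$. For $m\ne0$ we have $\|m\ell\|=\|4ma\|\gtrsim\abs m^{-\sigma}$. So (1) holds with $\vartheta=1/\sigma$ and $c$ small.

In the second case, write
$$m\ell-2bw=4ima+2\zeta w,\qquad\zeta=im-b\in\Z[i].$$
Let $(b',m')$ be a second point of the set in (1), with associated Gaussian integer $\zeta'$. We eliminate $w$:
$$\zeta'(4ima+2\zeta w)-\zeta(4im'a+2\zeta'w)=4i(m'b-mb')\,a .$$
Since $\|\zeta x\|\le\abs\zeta\|x\|$, this gives $\|4(m'b-mb')a\|\lesssim M_0\varrho$. If $m'b\ne mb'$, the left side is $\gtrsim M_0^{-2\sigma}$. That is impossible when $\vartheta=1/(1+2\sigma)$ and $c$ is small. This proves (1).

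Part (2) is trivial if $M_0<1$. Otherwise, cover $[-M,M]^2$ by $O(M^2/M_0^2)$ squares of side $M_0$. Applying (1) to differences shows that each square contains $O(M_0)$ points of $\mathcal R(\varrho)$.
\end{proof}

We now fix $\eta=(\vartheta-\frac12)/5$.

\begin{prop}\label{prop:S1}
We have $\Sigma_1=O(X^{d-1/2})$, uniformly in $g$. In the first case, $\Sigma_1=O(X^{d-1/2}R^{-\eta})$.
\end{prop}

\begin{proof}
By \eqref{eq:F} and Lemma \ref{lem:theta}, at the cost of an error $O(1)$ we may assume
$$\abs{(\alpha,h)}\le R^{1+2\eta},\qquad\|qh\ell-2bw\|\le UR^{\eta-1}.$$
Split into dyadic ranges $q\in[q_0,2q_0)$, $U\in[U_0,2U_0)$ and $\abs{(\alpha,h)}\in[\rho,2\rho)$. Here $1\le q_0\le U_0\le2R$ and $1\le\rho\le R^{1+2\eta}$. Put
$$\varrho=2U_0R^{\eta-1},\qquad M=5q_0\rho .$$
In such a range, $(b,qh)\in\mathcal R(\varrho)\cap[-M,M]^2$. Let $W$ be the number of triples $(b,q,h)$ that occur. For each of them, $\alpha$ lies in an interval of length $O(U_0/(q_0X))$. So the range contributes
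\begin{equation}\label{eq:block}
\lesssim X^{1/2}\rho^{-3/2}\Big(\frac X{U_0}\Big)^d\frac{U_0}{q_0X}\,W=X^{d-1/2}\rho^{-3/2}U_0^{1-d}q_0^{-1}W .
\end{equation}

Suppose that $M\le M_0$. Since $qh\ne0$, Lemma \ref{lem:dioph}(1) shows that $(q,h)$ determines $b$. Hence $W\lesssim q_0\rho$, and in the first case $W=0$. Thus \eqref{eq:block} is $O(X^{d-1/2}\rho^{-1/2}U_0^{1-d})$. The sum of this over all dyadic $\rho$, $U_0$ and $q_0\le U_0$ is $O(X^{d-1/2})$.

Suppose that $M>M_0$. Lemma \ref{lem:dioph}(2) and the divisor bound give $W\lesssim R^\eta q_0^2\rho^2\varrho^\vartheta$. As $d\ge3$ and $\vartheta\le1$, the quantity \eqref{eq:block} is
$$\lesssim X^{d-1/2}\,U_0^{2-d+\vartheta}R^{\frac12-\vartheta+3\eta}\lesssim X^{d-1/2}R^{-2\eta}.$$
There are $O((\log R)^3)$ ranges, so the proposition follows.
\end{proof}

\section{Proof of the main theorems}

\subsection{General nilpotent groups}
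We prove the three parts of Theorem \ref{thm:G} in turn.

\subsubsection{The lower bound}
Suppose that $c_0(\mu_0,w)\ne0$ for some $\mu_0$. This holds for almost every $w$, since each $c_0(\mu,\cdot)$ is a non-zero trigonometric polynomial. Fix $\Delta\le1$ with $\widehat\psi(-\Delta\mu_0)\ne0$. Proposition \ref{prop:low} gives
$$R^{-\theta}\,E*\psi_\Delta(g,R)=2\Re\sum_\mu c_0(\mu,w)\,\widehat\psi(-\Delta\mu)\,e(-\mu R)+O(1/R).$$
The series converges absolutely, and its frequencies $\mu$ are distinct and positive. So the right side has positive mean square in $R$. Hence $E(g,R)$ is not $o(R^\theta)$.

\subsubsection{The upper bound}
Let $T$ be a large power of $2$, and take $\Delta=T^{-1+\epsilon}$ and $\delta=T^{-Q}$. Since $\cN$ increases with $R$, for $T\le R\le2T$ we have
\begin{equation}\label{eq:sandwich}
E*\beta_\delta(g,R-\delta)-O(1)\le E(g,R)\le E*\beta_\delta(g,R+\delta)+O(1).
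\end{equation}
By Proposition \ref{prop:low},
$$\sup_{T\le R\le2T}\abs{E(g,R)}\lesssim\mathcal M_T(g)+T^\theta\Big(1+\sum_{j<n}\sum_\mu\frac{\abs{c_j(\mu,w)}}{1+\Delta\mu}\Big).$$
Assume $\nu\le n+1-n_1$. By \eqref{eq:group}, the double sum has mean $O(\log T)$. By Proposition \ref{prop:high} and $n-n_1\ge1$, the mean of $\mathcal M_T$ is $O(T^{\theta+n\epsilon})$.

Markov's inequality and the Borel--Cantelli lemma now show that, for almost every $g$, the supremum is at most $T^{\theta+(n+1)\epsilon}$ for all large dyadic $T$. Letting $\epsilon\to0$ along a sequence proves (2).

\subsubsection{The asymptotic formula}
Under the hypotheses of (3), \eqref{eq:group} shows that $\sum_{j<n}\sum_\mu\abs{c_j(\mu,w)}<\infty$ for almost every $w$. Put
$$F_g(R)=2\Re\sum_\mu c_0(\mu,w)\,e(-\mu R).$$
This function is uniformly almost periodic, and non-zero for almost every $g$.

The factors $I_j(\mu)$ are bounded, and for each $\mu$ they tend to $1$ as $T\to\infty$. By dominated convergence, $E*\psi_\Delta=R^\theta(F_g(R)+o(1))$. Since $n-n_1\ge2$, Proposition \ref{prop:high} with a small $\epsilon$ and the Borel--Cantelli lemma give $\mathcal M_T(g)=o(T^\theta)$ almost everywhere. Now (3) follows from \eqref{eq:sandwich} and the uniform continuity of $F_g$. \qed

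\subsection{The Heisenberg groups}
We now prove Theorem \ref{thm:H}.

\subsubsection{Square-root cancellation}
Here $n=2d+1$, $n_1=2d$ and $Q=2d+2$, so $\theta=d+1$. For every $a$ we have $L^*=\Z^{2d}$ and $H(k)=\abs k$. Thus $\nu=2=n+1-n_1$ is admissible. The upper bound in (1) follows from Proposition \ref{prop:curved} and Theorem \ref{thm:G}.

For the lower bound, we must show that for every $w$ some $c_0(\mu,w)$ is non-zero. By rotational symmetry, $c_0(\sqrt m,w)$ is a non-zero multiple of $\sum_{\abs k^2=m}e(-\inn{k,w})$. If all these sums vanished, Poisson summation would give
$$1=\sum_{k\in\Z^{2d}}e^{-\pi x\abs k^2}e(-\inn{k,w})=x^{-d}\sum_{z\in\Z^{2d}}e^{-\pi\abs{z-w}^2/x}$$
for all $x>0$. But the right side tends to $0$ or to $\infty$ as $x\to0$.

\subsubsection{The upper bound $R^{2d-1}$}
By \eqref{eq:expand} and Propositions \ref{prop:S0} and \ref{prop:S1}, we have $\cN*\beta_\delta=V+O(X^{d-1/2})$. Monotonicity gives
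$$\cN*\beta_\delta(X-\delta)\le\cN(X)\le\cN*\beta_\delta(X+\delta),$$
and $V(X\pm\delta)-V(X)=O(X^{d-1/2}R^{-\eta})$. As $X^{d-1/2}=R^{2d-1}$, this proves the upper bounds in (2) and (3).

\subsubsection{Sharpness at the identity}
Let $g=0$, and let $r(m)$ be the number of representations of $m$ as a sum of $2d$ squares. Since $2d\ge6$, it is classical that $r(m)\sim m^{d-1}$ for $m\ge1$ \cite{Gr}. We have $\Sigma_0=Z*\beta_\delta(X)$, where
$$Z(X)=\frac2{\sqrt A}\sum_{0\le m\le X}r(m)\sqrt{X^2-m^2}.$$
Suppose that $E_a(0,R)=o(R^{2d-1})$. By the second assertion of Proposition \ref{prop:S1}, $Z*\beta_\delta-V=o(X^{d-1/2})$. As $Z$ is increasing, it follows that $Z-V=o(X^{d-1/2})$.

Take the centred second difference of $Z-V$, with a fixed step $x\in(0,\frac12)$, at a large integer $X=m_0$. The term $m=m_0$ contributes $\gtrsim x^{1/2}m_0^{d-1/2}$. For $m<m_0$, the second derivative of $\sqrt{X^2-m^2}$ is $O(m_0^{1/2}(m_0-m)^{-3/2})$ in the relevant range. So the other terms and $V$ together contribute $O(x^2m_0^{d-1/2})$. For small $x$ the second difference is therefore $\gtrsim_x m_0^{d-1/2}$, a contradiction. \qed

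\section{Comparison with Euclidean lattice point problems}
The inequality $n>n_1$ is used twice in the proof of Theorem \ref{thm:G}. First, the directions in $\g_2$ are dilated by at least $R^2$, which makes Proposition \ref{prop:high} strong enough. Second, they add the decay $K^{-(n-n_1)/2}$ to the horizontal Fourier transform, which makes \eqref{eq:group} bounded when $\nu=2$. For a Euclidean ball the corresponding estimates lose $R^{1/2}$ and $K^{1/2}$, and the method gives only the exponent $n/2$. On the Heisenberg groups neither estimate has a power to spare. When $2n_1>n+1$ and the projection of $B_1$ is arbitrary, we have only the lower bound $\theta$.

The circle problem is visible in \eqref{eq:expand}. When $a=w=0$, every pair $(b,m)$ is resonant. The arcs with $q=1$ then produce a weighted sum of the Fourier transform of an ellipse over a full planar lattice, and our argument does not treat this sum. The difficulty can disappear when the centre is moved, even for the integer lattice. For example, if $a=0$ and $w=(\sqrt2,0,\dots,0)$, then
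$$\|m\ell-2bw\|=\|2(im-b)w\|\gtrsim(\abs b+\abs m)^{-1}\qquad((b,m)\ne0).$$
So the conclusions of Lemma \ref{lem:dioph} hold with $\vartheta=1$, and the same proof gives $E_0(g,R)=O(R^{2d-1})$ at this centre for all $d\ge3$.

\begin{thebibliography}{BMM}

\bibitem[AK]{AK} J. S. Athreya and I. Konstantoulas, \textit{Lattice deformations in the Heisenberg group}, arXiv:1510.01433.

\bibitem[BMM]{BMM} L. Brandolini, A. Monguzzi and M. Monti, \textit{Quadratic discrepancy estimates for probability measures on the Heisenberg group}, arXiv:2601.15850.

\bibitem[CD]{CD} D. Chatzakos and P. Dimakis, \textit{Square root cancellation in the hyperbolic lattice counting problem over cocompact groups}, arXiv:2609.33829.

\bibitem[GNT]{GNT} R. Garg, A. Nevo and K. Taylor, \textit{The lattice point counting problem on the Heisenberg groups}, Ann. Inst. Fourier \textbf{65} (2015), 2199--2233.

\bibitem[Ga1]{Ga1} Y. A. Gath, \textit{On the best possible exponent for the error term in the lattice point counting problem on the first Heisenberg group}, arXiv:1710.02995.

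\bibitem[Ga2]{Ga2} Y. A. Gath, \textit{On an analogue of the Gauss circle problem for the Heisenberg groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2022); arXiv:1912.06263.

\bibitem[Gr]{Gr} E. Grosswald, \textit{Representations of integers as sums of squares}, Springer, 1985.

\bibitem[HS]{HS} W. Hebisch and A. Sikora, \textit{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. \textbf{96} (1990), 231--236.

\bibitem[Ke]{Ke} D. G. Kendall, \textit{On the number of lattice points inside a random oval}, Quart. J. Math. \textbf{19} (1948), 1--26.

\bibitem[Ma]{Ma} S.-C. Mao, \textit{Lattice point counting problems on step-two nilpotent Lie groups}, arXiv:2605.26033.

\bibitem[MY]{MY} S.-C. Mao and S. Yang, \textit{Lattice point counting in Cygan--Kor\'anyi balls on Heisenberg groups}, arXiv:2607.10971.

\bibitem[Mk]{Mk} J. Marklof, \textit{Mean square value of exponential sums related to the representation of integers as sums of squares}, Acta Arith. \textbf{117} (2005), 353--370.

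\bibitem[No]{No} B. Nov\'ak, \textit{On lattice points with weight in high-dimensional ellipsoids}, Acta Arith. \textbf{14} (1968), 371--397.

\bibitem[Ra]{Ra} M. S. Raghunathan, \textit{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Sr]{Sr} R. Srivastava, \textit{On the Kor\'anyi spherical maximal function on Heisenberg groups}, arXiv:2204.00695.

\bibitem[ST]{ST} R. Srivastava and K. Taylor, \textit{Counting lattice points near Kor\'anyi spheres via generalized Radon transforms}, arXiv:2502.05900.

\bibitem[St]{St} E. M. Stein, \textit{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\end{thebibliography}
\end{document}
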